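\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\head}[1]{\par\vspace{0.5cm}\noindent\textbf{#1}}

\begin{document}
\title{\textbf{On the descent of the Gorenstein property from jet schemes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishii proved that many properties of singularities pass from a jet scheme $\cL_n(X)$ to the scheme $X$. We show that the Gorenstein property is not one of them: there is a counterexample for every $n\geq 1$ in every positive characteristic. These examples are not reduced. For a variety $X$, in any characteristic, we prove that the property does descend from one irreducible jet scheme, and also from two consecutive jet schemes with arbitrary components. The proofs use a degeneration of $X^{n+1}$ inside $\cL_n(X)$.
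\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$, and let $X$ be a scheme of finite type over $k$. The jet scheme $\cL_n(X)$ represents the functor which sends a $k$-algebra $\Lambda$ to $X(\Lambda[t]/(t^{n+1}))$. It maps to $X$ by truncation, and the constant jets form a section of this map. By a variety we mean an integral scheme of finite type over $k$. We are interested in the properties of $X$ which are forced by the same property of $\cL_n(X)$. We begin with what is known.

For local complete intersections, the relation between $X$ and its jet schemes is well understood through the work of Musta\c t\u a \cite{Mustata} and of Ein and Musta\c t\u a \cite{EM1}. The descent problem for arbitrary $X$ was taken up by Ishii. She proved in \cite{Ishii1} that $X$ is smooth as soon as one of its jet schemes is smooth. In \cite{Ishii2}, she obtained the corresponding statement for the properties normal, locally complete intersection, $\mathbb{Q}$-factorial, $\mathbb{Q}$-Gorenstein, canonical, terminal, log canonical and log terminal.

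The Gorenstein property is absent from this list, and to our knowledge it has remained open whether it descends. There is no formal reason why it should. Locally, the ring of $X$ is the degree zero part of the graded ring of $\cL_n(X)$, and the degree zero part of a graded Gorenstein ring need not even be Cohen--Macaulay.

We answer the question in the negative. For every $n\geq 1$ and in every positive characteristic, Theorem 7 provides a Cohen--Macaulay scheme $X$ which is not Gorenstein, although $\cL_n(X)$ is irreducible and Gorenstein.

These schemes are not reduced, and our other results show that reduced schemes behave much better. Let $X$ be reduced, let the characteristic be arbitrary, and suppose that $\cL_n(X)$ is Gorenstein. We prove that $X$ is Gorenstein in each of the following cases:
\begin{enumerate}
\item $\cL_n(X)$ is irreducible (Theorem 2);
\item the canonical sheaf of $X$ is invertible (Theorem 4(a));
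\item $\cL_m(X)$ is also Gorenstein for some $m$ such that $m+1$ and $n+1$ are coprime, for instance for $m=n+1$ (Theorem 4(b));
\item $n=1$ and $X$ is Cohen--Macaulay (Theorem 5).
\end{enumerate}
In particular, a variety whose jet schemes of sufficiently high order are all Gorenstein is itself Gorenstein. Theorem 2 also shows that the Cohen--Macaulay property descends from an irreducible jet scheme to a variety, with inequalities for the depth and the type. We do not decide whether a single Gorenstein jet scheme suffices for a reduced $X$ outside these four cases, and we have no counterexample in characteristic zero.

In Section 2, we let $n+1$ points of the affine line collide. This gives a family with general fibre $X^{n+1}$ and special fibre $\cL_n(X)$. The construction is familiar from factorization spaces \cite{BD,KV}, and for $n=1$ its flat limit is the tangent star cone studied in \cite{SUV}. The family need not be flat, because $\cL_n(X)$ can have components over the singular locus of $X$. In Section 3, we show that flatness can be tested on the canonical module when $\cL_n(X)$ is Gorenstein. For this we embed $X$ in a complete intersection, as is often done in the study of jets \cite{DL,EM2}, and we use the description of the canonical module by linkage \cite{PS}. The counterexamples are in Section 4. Our reference for canonical modules and local duality is \cite[Chapter 3]{BH}.

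\section{Results involving irreducibility}

Our statements are local on $X$, so we take $X=\Spec R$, with $R=P/I$ and $P=k[x_1,\ldots,x_N]$. Fix $n\geq 1$. Let $a_0,\ldots,a_n$ be $N$-tuples of variables, and put
\[
P_n=k[a_0,\ldots,a_n] \qquad\mbox{and}\qquad x(t)=a_0+a_1t+\cdots+a_nt^n.
\]
Choose distinct nonzero $c_0,\ldots,c_n\in k$, let $\ep$ be a new variable and put
\[
\chi=(t-\ep c_0)\cdots(t-\ep c_n).
\]
For $F\in P[t]$, we write $\langle F\rangle$ for the list of the $n+1$ coefficients of the remainder of $F(x(t),t)$ after division by $\chi$. They are elements of $P_n[\ep]$. We define
\[
\cS=P_n[\ep]/(\langle F\rangle \mid F\in I) \qquad\mbox{and}\qquad S=\cS/\ep\cS.
\]
Then $\Spec\cS$ represents the functor $\Lambda\mapsto X(\Lambda[t]/(\chi))$ on $k[\ep]$-algebras, and $\Spec S=\cL_n(X)$. After inverting $\ep$, the tuples $x(\ep c_0),\ldots,x(\ep c_n)$ are a new system of linear coordinates, and they give an isomorphism
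\begin{equation}\label{generic}
\cS[\ep^{-1}]\cong R^{\otimes(n+1)}\otimes_k k[\ep,\ep^{-1}].
\end{equation}

We give weight $l$ to $a_l$ and weight $-1$ to $\ep$. This makes $\cS$ and $S$ into graded rings. The part of weight zero of $S$ is $R$, and the ideal $S_+$ of positive weight defines the constant jets.

Let $\cT\subset\cS$ be the ideal of elements killed by a power of $\ep$. As $\ep$ is a nonzerodivisor on $\cS/\cT$, the module
\[
T:=\cT/\ep\cT
\]
is a graded ideal of $S$. By the functorial description of $\cS$, it is independent of the embedding of $X$ and compatible with restriction to open subsets of $X$. Let $\fq$ be a prime of $R$. Because $T$ is graded, we have $T_\fq=0$ if and only if $T$ vanishes at the prime $\fq+S_+$ of $S$. By Nakayama's lemma, this means that $\ep$ is a nonzerodivisor in the local ring of $\cS$ at that point. This is an open condition on $\fq$.

For a closed point $x$ of $X$, let $\beta_0(z)$ be the generating polynomial of the Betti numbers of $R$ over $P$, both localized at $x$. Let $\beta_n(z)$ be that of $S$ over $P_n$, both localized at the constant jet $x_{(n)}$ at $x$.

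\head{Proposition 1.} (a) If $T_x=0$, then every coefficient of $\beta_n(z)$ is at least the corresponding coefficient of $\beta_0(z)^{n+1}$.

(b) Suppose that $X$ has pure dimension $d$ and that $\dim\cL_n(X)=(n+1)d$. If $X$ is a local complete intersection at $\fq$, then $T_\fq=0$.

(c) Under the dimension hypotheses of (b), if $\cL_n(X)$ is Gorenstein and $T_\fq=0$, then $R_\fq$ is Gorenstein.

\head{Proof.} (a) We may assume that $x$ is the origin. Take the minimal free resolution of $\cS$ over the local ring of $P_n[\ep]$ at the origin. As $\ep$ is a nonzerodivisor, its reduction modulo $\ep$ is the minimal free resolution of $S$, so its ranks are given by $\beta_n(z)$. Now localize it at the prime $(a_0,\ldots,a_n)$. By (\ref{generic}), we obtain a free resolution of the local ring at the origin of $R^{\otimes(n+1)}\otimes_k k(\ep)$. The minimal free resolution of this ring is obtained from the $(n+1)$-th tensor power of that of $R$, so its ranks are given by $\beta_0(z)^{n+1}$.

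(b) Put $r=N-d$. Choose $f_1,\ldots,f_r\in I$ and $g\in P$ not vanishing at $\fq$ such that $gI\subset(f_1,\ldots,f_r)$. Let $O$ be the local ring of $P_n[\ep]$ at the point $\fq+S_+$. Then $g(x(t))$ is a unit of the local ring $O[t]/(\chi)$. The ideal of $\cS$ in $O$ is therefore generated by the $(n+1)r$ elements $\langle f_1\rangle,\ldots,\langle f_r\rangle$. Together with $\ep$, they generate an ideal of height $(n+1)r+1$. So they form a regular sequence with $\ep$, and $\ep$ is a nonzerodivisor on $\cS$ at this point.

(c) By openness, we may assume that $\fq$ is a closed point. The polynomial $\beta_n(z)$ has degree $(n+1)r$ and leading coefficient $1$, and $\beta_0(z)$ has degree at least $r$. By (a), $\beta_0(z)$ has degree $r$ and leading coefficient $1$. This says that $R_\fq$ is Gorenstein. $\qquad\Box$

\head{Theorem 2.} Let $X$ be a variety of dimension $d$ for which $\cL_n(X)$ is irreducible and has no embedded points. For every closed point $x$ of $X$, we have
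\[
\operatorname{depth}\mathcal{O}_{\cL_n(X),x_{(n)}}\leq (n+1)\operatorname{depth}\mathcal{O}_{X,x}.
\]
If $\cL_n(X)$ is Cohen--Macaulay, then so is $X$, and the type of $\cL_n(X)$ at $x_{(n)}$ is at least the $(n+1)$-th power of the type of $X$ at $x$. In particular, a variety with an irreducible Gorenstein jet scheme is Gorenstein.

\head{Proof.} The jets on the smooth locus of $X$ form a dense open subset of $\cL_n(X)$ of dimension $(n+1)d$, and $T$ vanishes there by Proposition 1(b). Since $S$ has no embedded primes, we get $T=0$. By Proposition 1(a), $\deg\beta_n\geq(n+1)\deg\beta_0$, and the Auslander--Buchsbaum formula turns this into the inequality for the depth. If the left hand side equals $(n+1)d$, then $X$ has depth $d$ at $x$ and $\deg\beta_n=(n+1)\deg\beta_0$. The two types are then the leading coefficients of $\beta_n$ and $\beta_0$, and we apply Proposition 1(a) once more. $\qquad\Box$

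\section{Results involving the canonical module}

In this section, $X$ is reduced and $\cL_n(X)$ is Gorenstein, but possibly reducible. We may assume that $X$ is affine and connected. Rescaling $t$ joins every jet to a constant jet, so $\cL_n(X)$ is connected. Being Cohen--Macaulay, it is of pure dimension. Looking at the smooth locus, we see that $X$ has pure dimension $d$ and $\cL_n(X)$ has pure dimension $(n+1)d$, for some $d$. We put $r=N-d$ and denote by
\[
\omega=\Ext^r_P(R,P)
\]
the canonical module of $R$. It satisfies Serre's condition $(S_2)$, whether or not $R$ is Cohen--Macaulay.

\head{Lemma A.} For $0\leq l\leq n$, we have $\dim\cL_l(X)\leq(l+1)d$.

\head{Proof.} Form the family of Section 2, but with $c_0=\cdots=c_l=0$ and the other $c_i$ distinct and nonzero. Its fibre over $\ep=0$ is still $\cL_n(X)$. By the Chinese remainder theorem, the other fibres are isomorphic to $\cL_l(X)\times X^{n-l}$. A component of $\cL_l(X)$ of maximal dimension is stable under rescaling of $t$, and hence contains the constant jet at some point $x$. The constant polynomial $x$ is a section of the family. Upper semicontinuity of the fibre dimension along this section gives $\dim\cL_l(X)+(n-l)d\leq(n+1)d$. $\qquad\Box$

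\vspace{0.5cm}

The complete intersection that we need has equations which depend on $t$.

\head{Lemma B.} There is a regular sequence $f_1,\ldots,f_r$ in $IP[t]$ such that
\begin{enumerate}
\item[(i)] $f_1(x,0),\ldots,f_r(x,0)$ generate $I$ at the generic points of $X$, and
\item[(ii)] the jets $\gamma\in\cL_n(\mathbb{A}^N)$ with $f_i(\gamma(t),t)\equiv 0 \bmod t^{n+1}$ for all $i$ form a set of dimension $(n+1)d$.
\end{enumerate}

\head{Proof.} Take generators $g_j$ of $I$, and put $f_i=\sum_j b_{i,j}(t)g_j$ with general $b_{i,j}\in k[t]$ of degree at most $n$. These form a regular sequence because $IP[t]$ has height $r$, and (i) holds because $X$ is generically smooth.

The set in (ii) contains $\cL_n(X)$. Along any other jet $\gamma$, the ideal $I$ has some order $l\leq n$. By Lemma A, the jets with a given $l$ form a set of dimension at most $ld+(n+1-l)N$. For a fixed such $\gamma$, the linear map $(b_{i,j})\mapsto(f_i(\gamma(t),t))_i$ has image $(t^lk[t]/(t^{n+1}))^r$. So $\gamma$ imposes $(n+1-l)r$ independent conditions on $(b_{i,j})$. For a general choice of the $b_{i,j}$, the jets with this $l$ which satisfy the congruences thus form a set of dimension at most
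\[
ld+(n+1-l)N-(n+1-l)r=(n+1)d. \qquad\Box
\]

\vspace{0.3cm}

We fix such a sequence and put
\[
\cA=P_n[\ep]/(\langle f_1\rangle,\ldots,\langle f_r\rangle) \qquad\mbox{and}\qquad A=\cA/\ep\cA.
\]
By Lemma B, $A$ is a complete intersection of dimension $(n+1)d$. As in the proof of Proposition 1(b), $\ep$ is a nonzerodivisor on $\cA$. The rings $\cS$ and $S$ are quotients of $\cA$ and $A$. We identify
\[
\omega_S:=\Hom_A(S,A)
\]
with the annihilator in $A$ of the kernel of $A\rightarrow S$. It is an invertible $S$-module because $S$ is Gorenstein. Consequently, $K:=\omega_S/S_+\omega_S$ is an invertible $R$-module.

Put $M=P[t]/(f_1,\ldots,f_r)$. The annihilator of $I$ in $M$ is
\begin{equation}\label{link}
\Hom_M(R[t],M)\cong\Ext^r_{P[t]}(R[t],P[t])\cong\omega[t].
\end{equation}
We write $\tilde h(x,t)\in M$ for the element which corresponds to $h\in\omega$. For $h_0,\ldots,h_n\in\omega$, we define
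\[
H(h_0,\ldots,h_n)=\prod_{i=0}^n\tilde h_i(x(\ep c_i),\ep c_i)\in\cA.
\]
After inverting $\ep$, the kernel of $\cA\rightarrow\cS/\cT$ is generated by the elements $F(x(\ep c_i))$, with $F\in I$ and $0\leq i\leq n$. Each of them is killed by $H$. As $\ep$ is a nonzerodivisor on $\cA$, it follows that $H$ kills this kernel already in $\cA$. Reducing modulo $\ep$, we find that
\begin{equation}\label{killed}
\overline H=\prod_{i=0}^n\tilde h_i(a_0,0) \quad\mbox{lies in $\omega_S$ and satisfies}\quad T\cdot\overline H=0.
\end{equation}
The class of $\overline H$ in $K$ is $R$-linear in each $h_i$. We obtain a homomorphism
\[
\nu:\omega^{\otimes(n+1)}\rightarrow K.
\]

\head{Proposition 3.} Let $\fq$ be a prime of $R$.

(a) We have $T_\fq=0$ if and only if $\nu$ is surjective at $\fq$.

(b) These conditions hold if the height of $\fq$ is at most one.

\head{Proof.} (a) If $\nu$ is surjective at $\fq$, then some $\overline H$ generates $\omega_S$ at $\fq+S_+$. As $\omega_S$ is invertible, (\ref{killed}) shows that $T$ vanishes at this prime.

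Conversely, suppose that $T_\fq=0$. By Proposition 1(c), there is an $h\in\omega$ which generates $\omega_\fq$. We localize $\cA$ and $\cS$ at the point $\fq+S_+$ of the fibre $\ep=0$, without changing the notation. Both rings are then Gorenstein and of the same dimension, and $\ep$ is a nonzerodivisor on both. Hence $\Hom_\cA(\cS,\cA)$ is a free $\cS$-module of rank one, and its reduction modulo $\ep$ is the localization of $\omega_S$. Write $H=H(h,\ldots,h)$ as $u$ times a generator, with $u\in\cS$. We have to prove that $u$ is a unit.

First, $u$ is a unit in $\cS[\ep^{-1}]$. Indeed, $\cA[\ep^{-1}]$ is a localization of the tensor product over the field $k(\ep)$ of the $n+1$ rings $M\otimes_{k[t]}k(\ep)$, where $t$ is sent to $\ep c_i$ in the $i$-th one. In a tensor product over a field, the annihilator of the sum of ideals coming from the factors is the tensor product of their annihilators. By (\ref{link}), $\tilde h$ generates the annihilator of $I$ in a neighbourhood of the point $(\fq,t)$ of $\Spec M$. Each of the maps $(x(\ep c_i),\ep c_i):\Spec\cA\rightarrow\Spec M$ sends the closed point to $(\fq,t)$, and so takes its values in this neighbourhood. Therefore $H$ generates $\Hom_\cA(\cS,\cA)[\ep^{-1}]$.

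Next, let $\fq_0\subset\fq$ be a minimal prime of $R$. By Lemma B(i), the ideal $IM$ is zero at $(\fq_0,t)$, so $\tilde h$ is a unit there. Thus $\overline H$ is a unit of $A$ at $\fq_0+S_+$, and $u$ does not vanish at this point.

Now consider the image $\bar u$ of $u$ in
\[
\cS/(a_1,\ldots,a_n)=R[\ep]_{(\fq,\ep)}.
\]
Suppose that $\bar u$ is not a unit. By the principal ideal theorem, it lies in a prime of height at most one. This prime contains $\ep$ by the first step, so it equals $(\fq_0,\ep)$ for a minimal prime $\fq_0\subset\fq$. This contradicts the second step.

(b) By Proposition 1(b), it suffices to show that $X$ is a local complete intersection at $\fq$. This is clear in height zero. Let $\fq$ have height one, and let $e$ be the dimension of the tangent space of $X$ at a general closed point of $V(\fq)$. Lemma A gives $(d-1)+e\leq\dim\cL_1(X)\leq 2d$. Near this point, $X$ is thus a reduced subscheme of pure dimension $d$ of a smooth variety of dimension at most $d+1$, and so it is a local complete intersection. $\qquad\Box$

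\head{Theorem 4.} Let $X$ be a reduced scheme of finite type over $k$ for which $\cL_n(X)$ is Gorenstein. Then $X$ is Gorenstein and $T=0$ under either of the following conditions.

(a) The canonical sheaf of $X$ is invertible.

(b) The scheme $\cL_m(X)$ is Gorenstein for some $m\geq 1$ with $\gcd(m+1,n+1)=1$.

\head{Proof.} By Proposition 1(c), it is enough to prove that $T=0$.

(a) Here $\nu$ is a homomorphism between invertible modules, and it is surjective at all primes of height at most one by Proposition 3. By the principal ideal theorem, it is surjective everywhere, and we conclude by Proposition 3(a).

(b) Let $T'$, $K'$ and $\nu'$ be the objects attached to $\cL_m(X)$. Suppose that $T$ or $T'$ is nonzero, and let $\fp$ be minimal among the primes of $R$ at which one of them is nonzero. By Proposition 3(b), $\fp$ has height at least two. Let $U$ be the punctured spectrum of $R_\fp$.

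By Proposition 1(c), $U$ is Gorenstein, so $\omega|_U$ is invertible. By Proposition 3(a), $\nu$ and $\nu'$ are isomorphisms on $U$. As $K_\fp$ and $K'_\fp$ are free, the class of $\omega|_U$ in $\operatorname{Pic}(U)$ is killed by both $n+1$ and $m+1$. Hence $\omega|_U$ is trivial. Since $\omega_\fp$ has depth at least two, a trivializing section extends to an element $h\in\omega_\fp$. The element $\nu(h\otimes\cdots\otimes h)$ of $K_\fp\cong R_\fp$ has no zero on $U$, so it is a unit by the principal ideal theorem. Proposition 3(a) now gives $T_\fp=0$. In the same way $T'_\fp=0$, which is a contradiction. $\qquad\Box$

\vspace{0.5cm}

\noindent\textsl{Remark.} If $X$ is normal, Proposition 3 shows that $(n+1)K_X$ is Cartier, in agreement with Ishii's result on the $\mathbb{Q}$-Gorenstein property. Condition (a) then holds as soon as the local class groups of $X$ contain no nonzero element killed by $n+1$.

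\vspace{0.5cm}

For the first jet scheme of a Cohen--Macaulay scheme, we can verify condition (a). The point is that the tensor square of $\omega$ cannot have torsion.

\head{Theorem 5.} Let $X$ be a reduced Cohen--Macaulay scheme of finite type over $k$. If $\cL_1(X)$ is Gorenstein, then so is $X$.

\head{Proof.} Suppose not, and let $\fp$ be a generic point of the locus where $X$ is not Gorenstein. We have $T_\fp\neq 0$ by Proposition 1(c). By Theorem 4(a), applied to the Gorenstein locus, $T_\fp$ is killed by a power of $\fp$.

We first choose a convenient embedding. Let $x$ be a general closed point of $V(\fp)$, and let $N$ now be the dimension of the tangent space of $X$ at $x$. As $N>d$, a general linear projection $X\rightarrow\mathbb{A}^N$ is finite, is unramified at $x$, and has only $x$ in the fibre through $x$. Near $x$, it is therefore an isomorphism onto its image. So we may assume that $X\subset\mathbb{A}^N$, our hypotheses being valid near $\fp$. The fibre of $\cL_1(X)$ over $\fp$ is an affine space of dimension $N$. It supports the nonzero ideal $T_\fp$ of a Cohen--Macaulay ring, so its closure is a component of $\cL_1(X)$. This gives $\dim V(\fp)+N=2d$.

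We regard $\cS$ as an $R$-algebra through $x(\ep c_0)$, and from now on we localize $P$, $R$, $S$ and $\cS$ at $\fp$. Then $\dim P=2r$, and the homogeneous maximal ideal $\mathfrak{M}$ of $S$ has height $N$. The ideal $\cT$ is killed by a power of $\fp$, because this holds for $\cT/\ep\cT$. Write $v=a_1$, let $K(v;-)$ denote the Koszul complex on these $N$ variables, and put
\[
C=\mathbf{R}\Gamma_\fp K(v;\cS) \qquad\mbox{and}\qquad \overline C=\mathbf{R}\Gamma_\fp K(v;S).
\]
These complexes are graded by weight. The annihilator of $\ep$ in $\cS$ is killed by a power of $\fp$, so it contributes to the cone of $\ep$ on $C$ only in negative cohomological degrees. For $i\geq 0$ and every weight $j$, we thus have an exact sequence
\begin{equation}\label{les}
H^i(C)_{j+1}\stackrel{\ep}{\longrightarrow}H^i(C)_j\longrightarrow H^i(\overline C)_j\longrightarrow H^{i+1}(C)_{j+1}.
\end{equation}
The homology of $K(v;\cS)$ is finitely generated over $\cS/(v)=R[\ep]$. As $\ep$ has weight $-1$, we get $H^i(C)_j=0$ for $j\gg 0$.

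The homology of $K(v;S)$ is killed by $v$, so we may replace $\fp$ by $\mathfrak{M}$ in the definition of $\overline C$. It follows that $H^i(\overline C)=H_{N-i}(v;H^N_{\mathfrak{M}}(S))$. Since $S$ is Gorenstein, $H^N_{\mathfrak{M}}(S)$ is a shift of the graded Matlis dual of $S$. Let $E$ be the injective hull over $R$ of the residue field. We conclude that, for some integer $w$, the module $H^0(\overline C)$ is a copy of $E$ in weight $w$, and $H^1(\overline C)$ lives in weights less than $w$.

Descending induction in (\ref{les}) now shows that $H^0(C)_j=H^1(C)_j=0$ for $j>w$. Hence $H^0(C)_w\cong E$, and $\ep:H^0(C)_{j+1}\rightarrow H^0(C)_j$ is surjective for all $j<w$. The direct limit of these maps is therefore a quotient of $E$. Under (\ref{generic}), the variables $v$ become equations of the diagonal, so this limit is $H^0_\fp(R\otimes^{\mathbf{L}}_PR)$.

Because $R$ is Cohen--Macaulay, it has a free resolution $F$ of length $r$ over $P$. By local duality over the regular local ring $P$ of dimension $2r$, the Matlis dual of $H^0_\fp(F\otimes_PF)$ is the completion of
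\[
H^{2r}(F^*\otimes_PF^*)=\omega\otimes_R\omega.
\]
This completion thus embeds in the Matlis dual $\widehat R$ of $E$, which has positive depth. So no nonzero element of $\omega\otimes_R\omega$ is killed by a power of $\fp$. For $h,h'\in\omega$, the element $h\otimes h'-h'\otimes h$ vanishes on the punctured spectrum, where $\omega$ is invertible, and it must therefore be zero. Reducing modulo $\fp$, we see that $\omega$ is cyclic. Then $R$ is Gorenstein, contrary to the choice of $\fp$. $\qquad\Box$

\section{Counterexamples in positive characteristic}

In this section, $k$ has characteristic $p>0$. We fix $n\geq 1$ and a power $q$ of $p$ with $q>n$. For every coordinate $x_i$, we have $x_i(t)^q\equiv x_i(0)^q \bmod t^{n+1}$. Equations in $q$-th powers therefore put no condition on the higher coefficients of a jet. This phenomenon is well known from the scheme $x^p=0$, see \cite{Ishii1}. We use it to realize fibre powers as jet schemes.

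Let $B=k[\xi_1,\ldots,\xi_N]/\mathfrak{b}$, and let $\lambda_1,\ldots,\lambda_b$ be linear forms with coefficients in $B$ in a tuple of variables $y$. For $h\geq 1$, take $h$ copies $y_0,\ldots,y_{h-1}$ of this tuple and put
\[
C_h=B[y_0,\ldots,y_{h-1}]/(\lambda_j(y_l)\mid 1\leq j\leq b,\ 0\leq l<h).
\]
Let $C_h'=C_h\otimes_{k[\xi]}k[x_1,\ldots,x_N]$, where $\xi_i$ is sent to $x_i^q$, and let $X=\Spec C_1'$.

\head{Proposition 6.} (a) We have $\cL_n(X)\cong\Spec C'_{n+1}\times\mathbb{A}^{nN}$.

(b) The scheme $\Spec C_h'$ is irreducible, Cohen--Macaulay or Gorenstein if and only if $\Spec C_h$ has the same property.

\head{Proof.} (a) The equations of $X$ are polynomials in the $x_i^q$, and linear forms in $y$ whose coefficients are such polynomials. Substitute $x(t)=\sum a_lt^l$ and $y(t)=\sum y_lt^l$. Modulo $t^{n+1}$, the tuples $a_1,\ldots,a_n$ do not occur in the result. The coefficients of the powers of $t$ are precisely the equations of $C'_{n+1}$, with $a_0$ in the place of $x$.

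(b) The morphism $\Spec C_h'\rightarrow\Spec C_h$ is a finite flat homeomorphism whose fibres are complete intersections. $\qquad\Box$

\head{Theorem 7.} Let $k$ have positive characteristic. For every $n\geq 1$, there is a Cohen--Macaulay affine scheme $X$ of finite type over $k$ which is not Gorenstein, and for which $\cL_n(X)$ is irreducible and Gorenstein.

\head{Proof.} Put $e=n+1$. Let $B$ be the subring of $k[s_1,\ldots,s_{2e}]$ generated by the monomials of degree $e$, and let $y$ be a tuple of $2e$ variables. Write $s\cdot y$ for the scalar product. As linear forms $\lambda_j$, we take the products $\mu\,(s\cdot y)$, where $\mu$ runs through the monomials of degree $e-1$ in $s$. Their coefficients lie in $B$. By Proposition 6, we have to show that $C_1$ is Cohen--Macaulay and not Gorenstein, and that $\Spec C_e$ is irreducible and Gorenstein.

For $1\leq h\leq e$, consider
\[
D_h=k[s,y_0,\ldots,y_{h-1}]/(s\cdot y_0,\ldots,s\cdot y_{h-1}).
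\]
The part of $\Spec D_h$ where $s\neq 0$ is irreducible of codimension $h$ in the ambient space, and the part where $s=0$ has codimension $2e>h$. So $\Spec D_h$ is an irreducible complete intersection.

The ring $D_h$ is graded by the degree in $s$ and by the degree in the other variables. For $j\in\mathbb{Z}$, let $D_h^{[j]}$ be the sum of the components whose degree in $s$ is congruent to $j$ modulo $e$. Comparing the equations, we see that $C_h=D_h^{[0]}$. Thus $D_h$ is finite over $C_h$ and has $C_h$ as a direct summand. It follows that $\Spec C_h$ is irreducible and Cohen--Macaulay.

It follows also that the top local cohomology module of $C_h$, at the homogeneous maximal ideal, is the part of that of $D_h$ whose degree in $s$ is divisible by $e$. Taking graded duals gives the same relation between the canonical modules, as for ordinary Veronese subrings \cite{GW}. With respect to the degree in $s$, the canonical module of $D_h$ is $D_h(h-2e)$. We obtain
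\[
\omega_{C_h}\cong D_h^{[h]}.
\]
For $h=e$, this module is $C_e$ itself, so $C_e$ is Gorenstein. For $h=1$, the elements of lowest total degree in it are spanned by $s_1,\ldots,s_{2e}$, because $e\geq 2$. So it needs at least $2e$ generators at the origin, and $C_1$ is not Gorenstein. $\qquad\Box$

\vspace{0.5cm}

\noindent\textsl{Remark.} In these examples $\cL_n(X)$ is irreducible and $X$ is Cohen--Macaulay. The hypothesis that $X$ is reduced can therefore be removed neither from Theorem 2 nor from Theorem 5.

\end{document}
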